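\documentclass[12pt]{amsart}

\usepackage{amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\D}{\mathcal D}
\newcommand{\dhat}{\hat\delta}
\newcommand{\lip}[3]{{}_{#1}\langle #2,#3\rangle}
\newcommand{\rip}[3]{\langle #2,#3\rangle_{#1}}

\begin{document}

\title[Restriction-induction duality]{A short proof of
restriction-induction duality for $C^*$-coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\delta$ be a twisted coaction of a locally compact group $G$, and
let $N\subset H$ be suitable closed normal subgroups. Kaliszewski, Quigg
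and Raeburn showed that Mansfield's imprimitivity bimodules for $N$ and
$H$ interchange restriction and induction of representations. We give a
simpler proof of their theorem in its full generality. The left inner
products of the two bimodules are related by restricting functions from
$H$ to $N$, and the right inner products by averaging over $H/N$. One
elementary lemma turns each of these relations into one half of the
duality, and twists need no separate argument.
\end{abstract}

\maketitle

%====================================================================

\section{Introduction}

Induced representations of crossed products by coactions are harder to
handle than those of ordinary crossed products, so it is valuable to be
able to translate from one theory to the other. The translation exchanges
induction with restriction. Echterhoff proved this for abelian groups
\cite{Ech}, and Kaliszewski, Quigg and Raeburn for coactions of arbitrary
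locally compact groups \cite{KQR}.

The setting of their theorem is a nondegenerate twisted coaction
$(A,G,G/K,\delta,\tau)$, together with closed normal subgroups
$N\subset H$ of $G$ which lie in $K$. One assumes that the canonical map
$A\times G/H\to M(A\times G)$ is faithful, as it is when $H$ is amenable
or $\delta$ is normal. For $L=N$ or $H$, write
\[
B=A\times_{G/K}G,\qquad B_L=A\times_{G/K}G/L,
\]
and let $Z_L$ be Mansfield's $B\times_rL$ -- $B_L$ imprimitivity
bimodule. The theorem says that the diagrams
\begin{equation}\label{res-ind}
\begin{CD}
\Rep B_N @>{Z_N}>> \Rep B\times_rN\\
@V{\Res}VV @VV{\Ind}V\\
\Rep B_H @>>{Z_H}> \Rep B\times_rH
\end{CD}
\end{equation}
and
\begin{equation}\label{ind-res}
\begin{CD}
\Rep B_N @>{Z_N}>> \Rep B\times_rN\\
@A{\Ind}AA @AA{\Res}A\\
\Rep B_H @>>{Z_H}> \Rep B\times_rH
\end{CD}
\end{equation}
commute \emph{in the strong sense}: every arrow is given by a bimodule,
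and the tensor products along the two paths are isomorphic. Untwisted
coactions are the case $K=G$.

The proof in \cite{KQR} has four parts. For the untwisted form of
\eqref{res-ind}, a tensor product of two Mansfield bimodules is mapped
into Green's bimodule. The module operations are compared by
calculation, and surjectivity comes from an approximation lemma of
Mansfield for the inductive limit topology \cite[Lemma~25]{Man}. A second
map and a second calculation give the untwisted form of \eqref{ind-res}.
Each diagram is then passed to the twisted crossed products by
identifying induced ideals. For \eqref{ind-res} this takes two further
lemmas, which use Green's decomposition theorem and his results on
invariant ideals.

The diagrams have been revisited since. They appear, for normal
coactions without twists, among the applications of the naturality
theorems in \cite[Chapter~5]{EKQR}. An Huef, Kaliszewski, Raeburn and
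Williams extended the untwisted form of \eqref{res-ind} to proper actions
and non-normal subgroups \cite[Theorem~3.1]{HKRW}. Their proof is leaner
than the original, but it uses the same map, and again needs an
inductive limit approximation \cite[Lemma~3.2]{HKRW}. Results on taking
fixed-point algebras in stages, which are close to \eqref{ind-res}, are
in \cite[\S4]{HKRW} and \cite[\S3]{BE}.

Here we show that the two diagrams are one fact, read on the two sides of
Mansfield's bimodule. Both $Z_N$ and $Z_H$ are completions of the same
algebra $\D$, and their inner products satisfy
\begin{equation}\label{two}
\lip Nxy=\lip Hxy\big|_N,
\qquad
\rip Hxy=\int_{H/N}\dhat_h\bigl(\rip Nxy\bigr)\,d(hN).
\end{equation}
The first identity is visible in the definitions, and the second is
Weil's integration formula. Now restriction to $N$ is the map which
defines Green induction, and averaging over $H/N$ is the map which
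defines Mansfield induction. Composing an inner product with such a map
has the same effect as tensoring with the inducing bimodule
(Lemma~\ref{key}), so the two identities give the two diagrams.

For \eqref{res-ind} this removes both the inner product calculation and
the appeal to the approximation lemma. Moreover, the identities
\eqref{two} remain true in quotients, so the twisted theorem is proved
directly and no ideals have to be matched. As in \cite{KQR}, we take as
given Green's construction and Mansfield's imprimitivity theorem, without
which the diagrams cannot be drawn. We use no result of \cite{KQR}.

Several ingredients are old. Inducing by means of a generalized
conditional expectation is due to Rieffel, and Lemma~\ref{key} is a
variant of his argument for induction in stages \cite{Rie}. For the
untwisted form of \eqref{ind-res}, our isomorphism and the use of Weil's
formula are those of \cite[Theorem~4.1]{KQR}. That ideals need not match
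exactly when tensor products are passed to quotients was observed, in
another setting, in \cite[\S3]{HKRW}. What we add is that Rieffel's
argument, applied to the \emph{reverse} bimodule, also proves
\eqref{res-ind}, and that in both cases surjectivity follows from the
identity linking the left and right inner products.

Section~\ref{prelim} describes the arrows in the diagrams and contains
the lemma. We apply it to \eqref{res-ind} in Section~\ref{res-ind-sec}
and to \eqref{ind-res} in Section~\ref{ind-res-sec}.

%====================================================================

\section{Preliminaries}\label{prelim}

Haar measures are left invariant, and the one on $H/N$ is chosen so that
Weil's formula $\int_H=\int_{H/N}\int_N$ holds. The modular function
$\Delta$ of $G$ restricts to that of every closed normal subgroup.
Nondegenerate homomorphisms are extended to multiplier algebras without
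change of notation.

\subsection*{Hilbert Modules and Completions}

A \emph{right-Hilbert $C$ -- $F$ bimodule} is a Hilbert $F$-module $W$ on
which $C$ acts nondegenerately by adjointable operators. Suppose that
$C_0$ is a $*$-algebra with a $*$-homomorphism onto a dense subalgebra of
$C$, and that $V$ is a left $C_0$-module with an $F$-valued sesquilinear
form. We say that $W$ \emph{completes the $C_0$-module $V$} for this form
if there is a $C_0$-linear map $V\to W$ with dense range which carries
the form to the inner product. The maps $C_0\to C$ and $V\to W$ are left
out of the notation. They need not be injective, and this is what lets
us treat twists without extra work.

Similarly, a $C$ -- $D$ imprimitivity bimodule $Y$ \emph{completes} a
$C_0$ -- $D_0$ pre-imprimitivity bimodule $V$ if there are maps
$C_0\to C$, $V\to Y$ and $D_0\to D$ with dense ranges which preserve all
the operations. Among the algebraic identities which hold in $V$ are
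\[
\rip{D_0}{x\cdot d}{y\cdot e}=d^*\rip{D_0}xy\,e,
\qquad
x\cdot\rip{D_0}yz=\lip{C_0}xy\cdot z.
\]
The reverse bimodule $\widetilde Y$ then completes the $D_0$ -- $C_0$
pre-imprimitivity bimodule $\widetilde V$, in which
$d\cdot\tilde x\cdot c=(c^*\cdot x\cdot d^*)^\sim$ and the two inner
products are interchanged.

\begin{lem}\label{key}
Let $Y$ be a $C$ -- $D$ imprimitivity bimodule which completes a
$C_0$ -- $D_0$ pre-imprimitivity bimodule $V$, and let $P$ be a linear
map of $D_0$ into a $C^*$-algebra $F$. Suppose that
\begin{itemize}
\item[(a)] $W$ is a right-Hilbert $D$ -- $F$ bimodule which completes the
$D_0$-module $D_0$ for the form $P(d^*e)$, and
\item[(b)] $Y'$ is a right-Hilbert $C$ -- $F$ bimodule which completes
the $C_0$-module $V$ for the form $P(\rip{D_0}xy)$.
\end{itemize}
Then $x\otimes d\mapsto x\cdot d$ extends to an isomorphism
$Y\otimes_DW\cong Y'$ of right-Hilbert $C$ -- $F$ bimodules.
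\end{lem}

\begin{proof}
The tensors $x\otimes d$ with $x\in V$ and $d\in D_0$ span a dense
subspace of $Y\otimes_DW$, and
\[
\rip F{x\otimes d}{y\otimes e}
=P\bigl(d^*\rip{D_0}xy\,e\bigr)
=P\bigl(\rip{D_0}{x\cdot d}{y\cdot e}\bigr).
\]
So the formula defines a linear map $U\colon Y\otimes_DW\to Y'$ which
preserves inner products. It is $C_0$-linear, hence $C$-linear. Its
range is closed and contains every
\[
x\cdot\rip{D_0}yz=\lip{C_0}xy\cdot z\qquad(x,y,z\in V).
\]
These vectors span a dense subspace of $Y'$, because the elements
$\lip{C_0}xy$ span a dense subspace of $C$ and $C$ acts nondegenerately
on $Y'$. Thus $U$ is onto. A surjection which preserves $F$-valued inner
products is automatically $F$-linear.
\end{proof}

\subsection*{Coactions and Mansfield's Bimodule}

Our conventions are those of \cite{KQ}; in particular, coactions are
full. Let $(A,G,G/K,\delta,\tau)$ be a nondegenerate twisted coaction
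\cite{PR}, with untwisted crossed product $(A\times G,j_A,j_G)$. The dual
action $\dhat_s$ fixes $j_A(A)$ and sends $j_G(f)$ to $j_G(f(\cdot\,s))$.

Let $L\subset K$ be a closed normal subgroup of $G$. The twisted crossed
product $B_L$ is the quotient of $A\times G/L$ by the common kernel of
the representations $\pi\times\mu$ which preserve the twist, in the sense
that $\pi\circ\tau=\mu|_{C_0(G/K)}$. The action $\dhat|_K$ descends to
$B=B_{\{e\}}$. One says that \emph{Mansfield imprimitivity works} for $L$
if the nondegenerate homomorphism
$j_A\times j_G|\colon A\times G/L\to M(A\times G)$ is faithful. We then
regard $M(A\times G/L)$ as a subalgebra of $M(A\times G)$. This property
passes to smaller closed normal subgroups
\cite[Lemma~3.1 and Theorem~5.2]{KQ}.

For $f\in C_c(G)$ put $\varphi_L(f)(sL)=\int_Lf(sl)\,dl$. Let $A_c(G)$
be the set of compactly supported elements of the Fourier algebra, and
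for $u\in A_c(G)$ put $\delta_u=(\id\otimes u)\circ\delta$. For compact
$S\subset G$, let $\D_L(u,S)$ be the closed span in $M(A\times G)$ of
\[
\{\,j_A(\delta_u(a))\,j_G(\varphi_L(f)) : a\in A,\ f\in C_c(G),\
\supp f\subset S\,\}.
\]
Mansfield's algebra $\D_L$ is the union of these spaces, and we omit the
subscript when $L=\{e\}$. Note that $\dhat_s(\D(u,S))=\D(u,Ss^{-1})$, and
that $xj_G(g)=x$ if $x\in\D(u,S)$ and $g=1$ on $S$. By $C_c(L,\D)$ we mean
the $*$-subalgebra of $C_c(L,A\times G)$ consisting of the functions
whose values lie in a single $\D(u,S)$.

The following is Mansfield's theorem \cite[\S3 and Theorem~27]{Man}, in
the form given in \cite[\S3]{KQ} for $K=G$ and in \cite[Theorem~4.4]{KQ}
in general.

\begin{thm}\label{mansfield}
Suppose that Mansfield imprimitivity works for $L$. Then $\D$ and $\D_L$
are dense $*$-subalgebras of $A\times G$ and $A\times G/L$, and there is
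a linear map $E_L\colon\D\to\D_L$ such that
\begin{equation}\label{average}
zE_L(x)=\int_Lz\dhat_l(x)\,dl\qquad(x,z\in\D),
\end{equation}
the integrand being in $C_c(L,\D)$. The operations
\begin{align*}
f\cdot x&=\int_Lf(l)\dhat_l(x)\Delta(l)^{1/2}\,dl,
& x\cdot d&=xd,\\
\lip Lxy(l)&=x\dhat_l(y^*)\Delta(l)^{-1/2},
& \rip Lxy&=E_L(x^*y)
\end{align*}
make $\D$ a $C_c(L,\D)$ -- $\D_L$ pre-imprimitivity bimodule. With
respect to the canonical maps $C_c(L,\D)\to B\times_rL$ and
$\D_L\to B_L$, it is completed by a $B\times_rL$ -- $B_L$ imprimitivity
bimodule $Z_L$. The left action on $Z_L$ is the integrated form of left
multiplication by $\D$ and the representation
$l\cdot x=\Delta(l)^{1/2}\dhat_l(x)$ of $L$.
\end{thm}

In \cite{KQR} the bimodule $Z_L$ is called $Z_{G/L}^G$, or $Y_{G/L}^G$
when $K=G$.

We record a standard estimate (compare \cite[\S3]{HR}). For
$g\in C_c(G)$ and $c=\|\varphi_L(|g|^2)\|_\infty^{1/2}$,
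\begin{equation}\label{cutoff}
\|xj_G(g)\|_{Z_L}\le c\,\|x\|\qquad(x\in\D).
\end{equation}
Indeed, $y=xj_G(g)$ lies in $\D$ and satisfies
$y^*y\le\|x\|^2j_G(|g|^2)$, so \eqref{average} gives
$0\le zE_L(y^*y)z^*\le c^2\|x\|^2zz^*$ for all $z\in\D$.

\subsection*{Restriction and Induction}

From now on $N\subset H$ are closed normal subgroups of $G$ contained in
$K$, and Mansfield imprimitivity works for $H$, hence also for $N$.

A nondegenerate homomorphism $C\to M(F)$ makes $F$ a right-Hilbert
$C$ -- $F$ bimodule, which implements restriction from $\Rep F$ to
$\Rep C$. The arrows marked $\Res$ come in this way from
\[
B_H\to M(B_N)\qquad\text{and}\qquad B\times_rN\to M(B\times_rH).
\]
The first map is induced by $A\times G/H\subset M(A\times G/N)$, since a
representation which preserves the twist still does so after
restriction. The second is the integrated form of the canonical maps of
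$B$ and $N$ into $M(B\times_rH)$.

Green induction is implemented by the right-Hilbert
$B\times_rH$ -- $B\times_rN$ bimodule $X$ which completes the
$C_c(H,B)$-module $C_c(H,B)$ for the form
\[
\langle f,g\rangle=(f^**g)|_N;
\]
see \cite[\S2]{Gre}, and \cite[\S3]{HKRW} for reduced crossed products.
(The map $f\mapsto\Delta^{1/2}f$ converts this description into the one
in \cite{KQR}.) Since $\|f\|_X^2\le\|(f^**f)|_N\|_1$, uniform
convergence with supports in a fixed compact set implies convergence in
$X$. So the image of $C_c(H)\odot\D$, and with it that of $C_c(H,\D)$, is
dense in $X$.

For Mansfield induction, apply Theorem~\ref{mansfield} to the restricted
coaction $\delta|$ of $G/N$, the twist $\tau$, and the subgroup $H/N$.
This is allowed because $\delta|$ is nondegenerate and
$A\times G/H\to M(A\times G/N)$ is faithful. We mark the resulting
objects with primes. Thus we have a dense $*$-subalgebra $\D'$ of
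$A\times G/N$, an averaging map $E'\colon\D'\to A\times G/H$, and a
completion $Z'$ of $\D'$ for the form $E'(d^*e)$. Forgetting the action
of $H/N$ leaves a right-Hilbert $B_N$ -- $B_H$ bimodule, which is the
arrow $\Ind$ in \eqref{ind-res}. In \cite{KQR} this bimodule is treated
without comment as a completion of $\D_N$; for completeness we supply the
reason.

\begin{lem}\label{dense}
$\D_N$ is contained in $\D'$ and has dense image in $Z'$.
\end{lem}

\begin{proof}
Given $u\in A_c(G)$, choose $v\in A_c(G/N)$ equal to $1$ on the image of
$\supp u$. Then $(\delta|)_v\circ\delta_u=\delta_u$, so
$\D_N(u,S)\subset\D'(v,SN/N)$. Given $w\in\D'$, choose $g\in C_c(G/N)$
with $wj_{G/N}(g)=w$, and $d_i\in\D_N$ with $\|d_i-w\|\to0$. The elements
$d_ij_{G/N}(g)$ lie in $\D_N$, and they converge to $w$ in $Z'$ by
\eqref{cutoff} for $\delta|$.
\end{proof}

%====================================================================

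\section{Restriction for coactions and Green induction}
\label{res-ind-sec}

We first apply Lemma~\ref{key} to the left inner products. The result is
\cite[Theorem~3.1 and Corollary~3.2]{KQR}.

\begin{thm}\label{res-ind-thm}
Suppose that $(A,G,G/K,\delta,\tau)$ is a nondegenerate twisted coaction,
that $N\subset H\subset K$ are closed and normal in $G$, and that
Mansfield imprimitivity works for $H$. Then \eqref{res-ind} commutes in
the strong sense:
\[
X\otimes_{B\times_rN}Z_N\cong Z_H\otimes_{B_H}B_N
\]
as right-Hilbert $B\times_rH$ -- $B_N$ bimodules.
\end{thm}

\begin{proof}
The bimodule $Y=\widetilde{Z_H}$ completes the $\D_H$ -- $C_c(H,\D)$
pre-imprimitivity bimodule $\widetilde\D$. In Lemma~\ref{key} take
\[
F=B\times_rN,\qquad P(f)=f|_N,\qquad W=X,\qquad Y'=\widetilde{Z_N},
\]
with $B_H$ acting on $\widetilde{Z_N}$ through $B_H\to M(B_N)$.
Hypothesis (a) is our description of $X$.

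For (b), the formula for the left inner product in
Theorem~\ref{mansfield} shows at once that
\[
\lip Nxy=P\bigl(\lip Hxy\bigr)\qquad(x,y\in\D).
\]
We also need each $m\in\D_H$, acting on $Z_N$ as a multiplier of $B_N$,
to send $y\in\D$ to the product $ym\in\D$. Since $\dhat_n(m)=m$ for
$n\in N$, \eqref{average} gives $E_N(x^*ym)=E_N(x^*y)m$. So $ym$ and
$y\cdot m$ have the same $B_N$-valued inner product with every $x\in\D$,
and hence are equal in $Z_N$.

The lemma now gives
$\widetilde{Z_H}\otimes_{B\times_rH}X\cong\widetilde{Z_N}$ as
right-Hilbert $B_H$ -- $B\times_rN$ bimodules. Tensor on the left with
$Z_H$ and on the right with $Z_N$. The theorem follows, because
$Z_H\otimes_{B_H}\widetilde{Z_H}\cong B\times_rH$ and
$\widetilde{Z_N}\otimes_{B\times_rN}Z_N\cong B_N$.
\end{proof}

\begin{rem}
The construction of the twisted bimodules in \cite[Theorem~4.4]{KQ} uses
the case $K=G$, $N=\{e\}$ of Theorem~\ref{res-ind-thm}. This causes no
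circularity. When $K=G$ the proof above needs only the untwisted form of
Theorem~\ref{mansfield}, so it establishes that case independently.
\end{rem}

%====================================================================

\section{Mansfield induction and restriction for actions}
\label{ind-res-sec}

We now apply the same lemma to the right inner products, and obtain
\cite[Theorem~4.1 and Corollary~4.3]{KQR}.

\begin{thm}\label{ind-res-thm}
Under the hypotheses of Theorem~\ref{res-ind-thm}, diagram
\eqref{ind-res} commutes in the strong sense:
\[
Z_N\otimes_{B_N}Z'\cong Z_H
\]
as right-Hilbert $B\times_rN$ -- $B_H$ bimodules, where $B\times_rN$ acts
on $Z_H$ through $B\times_rN\to M(B\times_rH)$.
\end{thm}

\begin{proof}
The bimodule $Y=Z_N$ completes the $C_c(N,\D)$ -- $\D_N$
pre-imprimitivity bimodule $\D$. In Lemma~\ref{key} take
\[
F=B_H,\qquad P(d)=E'(d),\qquad W=Z',\qquad Y'=Z_H.
\]
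Hypothesis (a) holds by Lemma~\ref{dense}.

For (b), we first show that $E'\circ E_N=E_H$. Let $x\in\D$, and let
$w=zd\in\D$ with $z\in\D$ and $d\in\D_N$. The dual action of $hN$ on
$A\times G/N$ is the restriction of $\dhat_h$. So \eqref{average}, used
first for $E'$ and then for $E_N$, gives
\[
wE'(E_N(x))=\int_{H/N}w\dhat_h(E_N(x))\,d(hN)
=\int_{H/N}\int_Nw\dhat_{hn}(x)\,dn\,d(hN).
\]
By Weil's formula this is $wE_H(x)$. Such $w$ span a dense subspace of
$A\times G$, so $E'(E_N(x))=E_H(x)$. Therefore
\[
\rip Hxy=P\bigl(\rip Nxy\bigr)\qquad(x,y\in\D).
\]

We also need each $f\in C_c(N,\D)$, acting on $Z_H$, to send
$x\in\D(u,S)$ to the element $f\cdot x$ of $\D$. Both vectors are given
by
\[
\int_Nf(n)\dhat_n(x)\Delta(n)^{1/2}\,dn,
\]
the integral being taken in $Z_H$ for the first and in $A\times G$ for
the second. Choose $g\in C_c(G)$ equal to $1$ on $S(\supp f)^{-1}$. Right
multiplication by $j_G(g)$ fixes the integrand and $f\cdot x$, and by
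\eqref{cutoff} it extends to a bounded linear map $A\times G\to Z_H$.
Hence the two integrals agree in $Z_H$, and Lemma~\ref{key} gives the
theorem.
\end{proof}

Forgetting the action of $N$ gives induction in stages, which for $K=G$
is \cite[Corollary~4.2]{KQR}.

\begin{cor}
Under the same hypotheses, $Z_N\otimes_{B_N}Z'\cong Z_H$ as right-Hilbert
$B$ -- $B_H$ bimodules. Thus Mansfield induction from $A\times_{G/K}G/H$
to $A\times_{G/K}G$ is equivalent to induction in two steps through
$A\times_{G/K}G/N$.
\end{cor}

%====================================================================

\end{document}
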